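\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\as}{\alpha_s}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\T}{\mathbf{T}}

\title{Linear power corrections in $q_T$ subtraction with massive final states:\\ general processes at NLO and mixed QCD--QED contributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the final state contains massive charged or coloured particles, $q_T$ subtraction has a residual error that is linear in the cut-off $r$ on $q_T/M$. Its coefficient has been computed analytically for photon emission off the leptons in the inclusive Drell--Yan process. We derive it at NLO for any number of massive emitters, in QCD and QED, for differential observables and with initial--final interference included. The result is an integral of colour-correlated Born matrix elements with universal weights built from complete elliptic integrals. We also show that all odd powers of $r$ are of soft origin and free of logarithms at this order. We recover the Drell--Yan coefficient and obtain closed expressions for heavy-quark pair production in all partonic channels. Finally, we compute the linear term of the factorisable final-state $O(\alpha\as)$ correction to the Drell--Yan process, and extend it to all orders in $\as$ given transverse-momentum factorisation.
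\end{abstract}

\section{Introduction}

In $q_T$ subtraction~\cite{CG}, the infrared singularities of the reaction $h_1+h_2\to F+X$ are isolated by means of the transverse momentum $q_T$ of the system $F$. The method was devised for colour singlets. It is now also used for heavy quarks~\cite{tt1,tt2,offshell}, for electroweak corrections~\cite{BGT,B} and for mixed QCD--electroweak corrections~\cite{mixed1,mixed2}. In each case one evaluates
\begin{equation}\label{eq:I}
I(r)=\int\left[d\sigma^{F+{\rm jet}}-d\sigma^{CT}\right]\Theta\Big(\frac{q_T}{M}-r\Big),
\end{equation}
where $M$ is the invariant mass of $F$, $d\sigma^{CT}$ is the counterterm and $r\equiv r_{\rm cut}$. The quantity of interest is the limit $\overline I=I(0)$, so the accuracy of the method depends on how fast this limit is approached.

For inclusive colour-singlet production the corrections are quadratic in $r$, and at NLO they are known in detail~\cite{Ebert18,COR,FJS}. Certain fiducial cuts make them linear~\cite{ET}, an effect that can be removed by a recoil prescription~\cite{EMST,BKRW,CCF}. Massive emitters in the final state produce a different linear term, which is present even without cuts. Buonocore, Grazzini and Tramontano~\cite{BGT,B} computed it for the total cross section of $q\bar q\to\gamma^*\to l^+l^-$ at $O(\alpha)$. They traced it to next-to-soft radiation and removed its final-state part numerically from distributions. To our knowledge this is still the only analytic result with massive emitters. For heavy quarks and for mixed corrections the linear term is handled by numerical extrapolation~\cite{tt2,offshell,mixed1,mixed2}.

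In this paper we obtain
\begin{itemize}
\item the form of the NLO expansion to all powers of $r$, in which the odd powers are purely soft and carry no logarithms, Eqs.~\eqref{eq:allpowers} and \eqref{eq:odd};
\item the complete NLO linear term for a general process with massive emitters, at the differential level, Eq.~\eqref{eq:main};
\item its closed form for the heavy-quark total cross section, Eqs.~\eqref{eq:qq} and \eqref{eq:gg};
\item the linear term, with all its logarithms, of the factorisable final-state $O(\alpha\as^n)$ corrections to the Drell--Yan process, Eqs.~\eqref{eq:allorders} and \eqref{eq:nnlo}.
\end{itemize}

Our main input is the Low--Burnett--Kroll theorem~\cite{LBK,CES}. Its formulation through momentum shifts is known~\cite{shifts,CES}. It has been applied to power corrections in zero-jettiness slicing for colour singlets~\cite{AMPP} and to $O(\Lambda_{\rm QCD})$ effects in top-quark production~\cite{MMNO}. The analytic treatment of power-like rapidity divergences is close in spirit to that of Ref.~\cite{Ebert18}.

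\section{Power corrections at NLO}
\label{sec:nlo}

\subsection{Structure of the computation}

Consider the Born process $a(p_a)+b(p_b)\to F(\{p_l\})$, with $a$ and $b$ massless, $q=\sum_lp_l$ and $M^2=q^2$. The coloured particles in $F$ are massive and are labelled by $j$. The labels $i,i'$ run over all emitters, including $a$ and $b$, with colour charges normalised so that $\sum_i\T_i=0$ and $\T_i^2=C_i$. We write
\begin{equation}
B=\langle\cM|\cM\rangle,\qquad B_{ii'}=\langle\cM|\T_i\cdot\T_{i'}|\cM\rangle
\end{equation}
for the Born matrix elements, summed or averaged over spins and colours. The QED case follows by replacing $\as$ with $\alpha$ and $\T_i$ with the outgoing electric charge.

Let $k$ be the momentum of the emitted parton. For a function $G$ of the momenta $p_l$ define
\begin{gather}
\cR[G](k)=\int d\mu\,(2\pi)^4\delta^4(q+k-p_a-p_b)\,|\cM_R|^2\,G,\\
d\mu=\frac{f_a(x_a)f_b(x_b)}{2S}\frac{dx_a}{x_a}\frac{dx_b}{x_b}\prod_l\frac{d^3p_l}{(2\pi)^32p_l^0},
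\end{gather}
where $\sqrt S$ is the collider energy. The real cross section for an observable $\Obs(\{p_l\})$ is
\begin{equation}
\sigma_R(r)=\int\frac{d^3k}{(2\pi)^32k^0}\;\cR\big[\Obs\,\Theta(k_T-rM)\big](k).
\end{equation}
The counterterm only gives power corrections of $O(r^2\ln^2r)$~\cite{BGT}, so it is enough to study $\sigma_R$. We work at fixed scales and make two assumptions.
\begin{enumerate}
\item[(A1)] On the support of $\Obs$ and for small $k_T/M$, the only propagator denominators that can vanish are $p_a\cdot k$, $p_b\cdot k$ and, for gluon emission, $p_j\cdot k$. In particular, $F$ contains no jets or isolated photons.
\item[(A2)] The parton densities are smooth. The observable is a smooth function times cuts $\prod_\alpha\Theta(g_\alpha)$. Wherever some of the smooth functions $g_\alpha$ vanish on the Born phase space, their gradients along it are linearly independent.
\end{enumerate}
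The asymmetric lepton cuts of Ref.~\cite{B} satisfy (A2). Symmetric $p_T$ cuts on a two-body final state do not. They produce the additional recoil effect of Refs.~\cite{ET,EMST}, which we do not treat.

We first show that odd powers of $r$ come only from the soft expansion. We then integrate the next-to-soft term over the direction of $k$, and finally remove the derivatives of the Born amplitude by integration by parts.

\subsection{Odd powers and the soft limit}

We may insert a smooth function of $k_T^2/M^2$ that equals one near zero and vanishes outside a small interval, since for small $r$ this changes $\sigma_R$ by a constant. We generate the $p_l$ from Born momenta $\bar p_l$, with $\sum_l\vec{\bar p}_{lT}=0$, by the light-front boost
\begin{equation}\label{eq:boost}
p_l^+=\bar p_l^+,\qquad \vec p_{lT}=\vec{\bar p}_{lT}-\vec k_T\,\bar p_l^+/\bar q^+ .
\end{equation}
It has unit Jacobian and preserves $M$. The two remaining delta functions fix $x_a$ and $x_b$ as smooth functions of $k$ and the $\bar p_l$. Set $k=Mw(1,\vec e\,)$, where the unit vector $\vec e$ has azimuth $\phi$ and $e_z=c$. Integration over the $\bar p_l$ and $\phi$ gives
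\begin{equation}\label{eq:Rdef}
\sigma_R(r)=\int_0^\infty\frac{dw}{w}\int_{-1}^1\frac{dc}{1-c^2}\,R(w,c)\,\Theta\big(w\sqrt{1-c^2}-r\big).
\end{equation}

The function $R$ has compact support and is smooth on $[0,\infty)\times[-1,1]$. To see this, note that a tree diagram contains at most one of the denominators listed in (A1), and that $p_j\cdot(1,\vec e\,)>0$. Hence $w^2(1-c^2)^2|\cM_R|^2$ is smooth in $w$, $\vec e$ and the $\bar p_l$. By (A2) the $g_\alpha$ can be used as local coordinates, so the integral over the $\bar p_l$ is smooth in $w$ and $\vec e$. The azimuthal average of a smooth function on the sphere is smooth in $c$. Thus $(1-c^2)R$ is smooth. It vanishes at $c=\pm1$, because collinear factorisation allows only a simple pole in $1-c^2$. Therefore $R$ itself is smooth.

For ${\rm Re}\,\nu>0$ the Mellin transform of Eq.~\eqref{eq:Rdef} is
\begin{equation}
\int_0^\infty dr\,r^{\nu-1}\sigma_R(r)=\frac1\nu\int_0^\infty dw\,w^{\nu-1}\int_{-1}^1dc\,(1-c^2)^{\nu/2-1}R(w,c).
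\end{equation}
Taylor expansion at the endpoints continues it to all $\nu$. The soft endpoint $w=0$ gives simple poles at $\nu=0,-1,-2,\dots$, whereas the collinear endpoints $c=\pm1$ give simple poles only at $\nu=0,-2,-4,\dots$. Repeated integration by parts in $w$ shows that the transform decays faster than any power of ${\rm Im}\,\nu$ in vertical strips. We can thus move the inversion contour to the left and obtain the asymptotic expansion
\begin{equation}\label{eq:allpowers}
\sigma_R(r)\sim a_2\ln^2r+a_1\ln r+a_0+\sum_{n=1,3,\dots}\sigma_n\,r^n+\sum_{n=2,4,\dots}(\sigma_n+\sigma_n'\ln r)\,r^n .
\end{equation}

Let $\cR_d[G]$ be the term of degree $d$ in the soft expansion of $\cR[G](k)$, and let $\hat k=k/k_T=(\cosh y,\cos\phi,\sin\phi,\sinh y)$. The coefficient of $w^n$ in $R$ is the azimuthal average of $(1-c^2)^{n/2}\,\cR_{n-2}[M^n\Obs](\hat k)/(8\pi^2)$. For odd $n$ the residue at $\nu=-n$ is then
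\begin{equation}\label{eq:odd}
\sigma_n=-\frac{1}{8\pi^2n}\big\langle\cR_{n-2}[M^n\Obs]\big\rangle,\qquad
\langle X\rangle\equiv\int\frac{dy}{(\cosh y)^{\epsilon}}\int\frac{d\phi}{2\pi}\,X(\hat k)\,\bigg|_{\epsilon=0},
\end{equation}
where $\epsilon=0$ is reached by analytic continuation.

This bracket has an elementary meaning. At large $|y|$ the azimuthal average of $X$ is a series in $e^{hy}$ with odd $h$. For such $h$,
\begin{equation}\label{eq:scaleless}
\langle e^{hy}\rangle=2^{\epsilon-1}\,\frac{\Gamma(\frac{\epsilon+h}{2})\Gamma(\frac{\epsilon-h}{2})}{\Gamma(\epsilon)}\bigg|_{\epsilon=0}=0 .
\end{equation}
One may therefore subtract the growing exponentials and integrate the rest at $\epsilon=0$. In particular, the bracket is invariant under shifts of $y$.

If the denominators $p_j\cdot k$ are absent, the azimuthal average of $\cR_{n-2}$ is a Laurent polynomial in $e^y$ and $\sigma_n=0$. Hence \emph{channels in which a massless quark is emitted contain no odd powers of $r$}. This accounts for the quadratic behaviour seen numerically in the $qg$ channel at NLO~\cite{offshell}.

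\subsection{The next-to-soft term}

Let $P_i$ denote outgoing momenta, so that $P_{a,b}=-p_{a,b}$. Put $\partial_i=\partial/\partial P_i$ and $J_i=p_i/(p_i\cdot k)$. The tree-level soft theorem~\cite{LBK,CES} reads
\begin{equation}
|\cM_R^\mu\rangle=g\sum_i\T_i\big[J_i^\mu+\nabla_i^\mu+\Sigma_i^\mu\big]|\cM\rangle+O(k),\qquad
\nabla_i^\mu=J_i^\mu\,k\cdot\partial_i-\partial_i^\mu ,
\end{equation}
where $\Sigma_i^\mu$ is of degree zero in $k$ and is an anti-Hermitian matrix in the spin of particle $i$. It cancels in the spin sum, which leaves
\begin{equation}
|\cM_R|^2=-g^2\sum_{i,i'}J_{i'}\cdot(J_i+\nabla_i)\,B_{ii'}+O(1).
\end{equation}
Define
\begin{equation}
J_{ii'}=J_i-J_{i'},\qquad V_{ii'}=J_{ii'}-(J_{ii'}\cdot J_i)\,k .
\end{equation}
These vectors satisfy
\begin{equation}\label{eq:Vprops}
J_{ii'}\cdot\nabla_i=-V_{ii'}\cdot\partial_i,\qquad p_i\cdot V_{ii'}=0,\qquad V_{ii'}+V_{i'i}=-J_{ii'}^2\,k .
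\end{equation}
Colour conservation, $\sum_{i'}B_{ii'}=0$, turns the double sum into a sum over dipoles. The last relation in Eq.~\eqref{eq:Vprops} shows that the same derivatives also generate the expansion of the momentum-conserving delta function. With $\cB_{ii'}=(2\pi)^4\delta^4(q-p_a-p_b)B_{ii'}$ we therefore have
\begin{equation}
\cR[G]=-g^2\int d\mu\,G\sum_{i<i'}\big[-J_{ii'}^2+V_{ii'}\cdot\partial_i+V_{i'i}\cdot\partial_{i'}\big]\cB_{ii'}+O(1).
\end{equation}
The first term has degree $-2$ in $k$ and the other two have degree $-1$. Equation~\eqref{eq:odd} gives
\begin{equation}\label{eq:shift}
\sigma_1=\frac{\as}{2\pi}\int d\mu\;M\Obs\sum_{i\ne i'}v_{ii'}\cdot\partial_i\,\cB_{ii'},\qquad v_{ii'}=\langle V_{ii'}\rangle .
\end{equation}

\subsection{Integration over the direction of the radiation}

For a timelike vector $p=p_L+p_\perp$ of rapidity $y_p$, let $m_T^2=p^2+p_T^2$ and $\kappa=p_T/m_T$. Let $K$ and $E$ be the complete elliptic integrals of modulus $\kappa$, and $D=(K-E)/\kappa^2$. Set $\sin\theta=1/\cosh(y-y_p)$ and $\Delta=\sqrt{1-\kappa^2\sin^2\theta}$. The azimuthal average of $dy/(p\cdot\hat k)$ is $d\theta/(m_T\Delta)$ with $0<\theta<\pi$, and so
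\begin{equation}\label{eq:U}
U(p)\equiv\Big\langle\frac{1}{p\cdot k}\Big\rangle=\frac{2K}{m_T},\qquad
\Big\langle\frac{e^{\pm2(y-y_p)}}{p\cdot k}\Big\rangle=\frac{2(K-2E)}{m_T}.
\end{equation}
The second formula uses $\cosh2(y-y_p)=2/\sin^2\theta-1$ and
\begin{equation}
\frac{1}{\Delta\sin^2\theta}=\frac{\kappa^2\sin^2\theta}{\Delta}-\frac{d}{d\theta}(\Delta\cot\theta).
\end{equation}
The boundary term contains only odd exponentials of $y$ and does not contribute. Differentiation of $U$ gives
\begin{equation}\label{eq:N}
N^\mu(p)\equiv\Big\langle\frac{k^\mu}{(p\cdot k)^2}\Big\rangle=-\frac{\partial U}{\partial p_\mu}=\frac{2}{p^2m_T}\big[E\,p_L^\mu+(K-D)\,p_\perp^\mu\big].
\end{equation}
There are three types of dipole.

\begin{itemize}
\item \emph{Initial--initial.} Equation~\eqref{eq:scaleless} gives $v_{ab}=v_{ba}=0$.

\item \emph{Final--final.} Introducing a Feynman parameter,
\begin{equation}\label{eq:vff}
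v_{jj'}=p_jU(p_j)-p_{j'}U(p_{j'})-m_j^2N(p_j)+p_j\cdot p_{j'}\int_0^1dx\,N\big(xp_j+(1-x)p_{j'}\big).
\end{equation}

\item \emph{Initial--final.} Write $p_{jL}=p_j^{(a)}+p_j^{(b)}$, with $p_j^{(a)}=p_a\,(p_b\cdot p_j)/(p_a\cdot p_b)$. By reflection symmetry the vector $Z=\langle k/[(p_a\cdot k)(p_j\cdot k)]\rangle$ lies in the span of $p_a$, $p_b$ and $p_{j\perp}$. Equations~\eqref{eq:scaleless} and \eqref{eq:U} give
\begin{equation}
p_a\cdot Z=\frac{2K}{m_T},\qquad p_b\cdot Z=\frac{p_b\cdot p_j}{p_a\cdot p_j}\,\frac{2(K-2E)}{m_T},\qquad p_j\cdot Z=0 ,
\end{equation}
where all functions refer to $p_j$. Hence $(p_a\cdot p_j)Z=\frac{2}{m_T}\big[(K-2E)p_j^{(a)}+Kp_j^{(b)}+Dp_{j\perp}\big]$, and
\begin{gather}
v_{ja}=\frac{2}{m_T}\Big[(2K-3E)\,p_j^{(a)}+(2K-E)\,p_j^{(b)}+2D\,p_{j\perp}\Big],\label{eq:vja}\\
v_{aj}=-\lambda_{aj}\,p_a-\zeta_j,\qquad \lambda_{aj}=\frac{4E}{m_T}\,\frac{p_b\cdot p_j}{p_a\cdot p_b},\qquad \zeta_j=\frac{2(K-D)}{m_T}\,p_{j\perp}.\label{eq:vaj}
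\end{gather}
\end{itemize}

\subsection{Results}

It remains to integrate Eq.~\eqref{eq:shift} by parts.

For a final-state leg, $V_{ji}$ is tangent to every mass shell of $p_j$, so its divergence on the shell equals its four-dimensional divergence. We have $\partial_j\cdot J_{ji}=3/(p_j\cdot k)$ and $k\cdot\partial_j(J_{ji}\cdot J_j)=1/(p_j\cdot k)$, and hence
\begin{equation}
\partial_j\cdot v_{ji}=2U(p_j).
\end{equation}
This does not depend on $i$, so the colour sum reduces to $\sum_{i\ne j}B_{ij}=-C_jB$.

For the initial-state leg $a$ the operator is $\lambda_{aj}\,x_a\partial/\partial x_a+\zeta_j\cdot\partial/\partial p_a$. Since $\lambda_{aj}\propto1/x_a$, integration by parts turns the first term into $\lambda_{aj}(1-x_af_a'/f_a)$. The second term moves $p_a$ off the beam axis. To undo this we introduce the Lorentz generator
\begin{equation}\label{eq:Omega}
\Omega_{aj}\,p=\frac{(p_b\cdot p)\,\zeta_j-(\zeta_j\cdot p)\,p_b}{p_a\cdot p_b},\qquad \Omega_{aj}p_a=\zeta_j,\qquad\Omega_{aj}p_b=0 .
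\end{equation}
Lorentz invariance of $\cB_{aj}$ allows us to replace $\zeta_j\cdot\partial/\partial p_a$ by $-\sum_l(\Omega_{aj}p_l)\cdot\partial_l$. At constant $\zeta_j$ the fields $\Omega_{aj}p_l$ have no divergence. The dependence of $\zeta_j$ on $\vec p_{jT}$ contributes
\begin{equation}
\frac{p_b\cdot p_j}{p_a\cdot p_b}\;\frac{\partial}{\partial\vec p_{jT}}\cdot\vec\zeta_j
=\frac{p_b\cdot p_j}{p_a\cdot p_b}\,\frac{2}{m_T}\big[K-D+(1-\kappa^2)D\big]=\frac{\lambda_{aj}}{2}.
\end{equation}
Here we used $|\vec\zeta_j|=2\kappa(K-D)$, $d[\kappa(K-D)]/d\kappa=D$ and $d\kappa/dp_T=(1-\kappa^2)/m_T$.

Collecting the terms, we obtain our main result. Under (A1) and (A2),
\begin{equation}
I(r)=\overline I+\sigma_1\,r+O(r^2\ln^2r),
\end{equation}
where, with $d\Phi_B=d\mu\,(2\pi)^4\delta^4(q-p_a-p_b)$ and a sum over Born channels understood,
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
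\sigma_1={}&\frac{\as}{2\pi}\int d\Phi_B\sum_j\bigg\{\frac{4K(\kappa_j)}{m_{Tj}}\,C_jB-\sum_{i\ne j}B_{ij}\,v_{ji}\cdot\partial_j\\
&+\bigg[B_{aj}\bigg(\lambda_{aj}\Big(\frac32-\frac{x_af_a'}{f_a}\Big)+\sum_l(\Omega_{aj}p_l)\cdot\partial_l\bigg)+(a\leftrightarrow b)\bigg]\bigg\}\,M\Obs .
\end{aligned}}
\end{equation}
The weights are given in Eqs.~\eqref{eq:vff}, \eqref{eq:vja}, \eqref{eq:vaj} and \eqref{eq:Omega}. The derivatives act only on $M\Obs$, regarded as a function of independent on-shell momenta $p_l$. On a cut they produce a boundary integral.

The process enters only through $B$ and $B_{ij}$, which are already needed for the counterterm. No real-emission matrix element and no derivative of an amplitude is required. Subtracting $\sigma_1r$ from Eq.~\eqref{eq:I} restores quadratic convergence.

\section{Inclusive cross sections}
\label{sec:incl}

\subsection{Two-body kinematics}

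Let $F$ consist of two particles, $3$ and $4$, of mass $m$. Let $\vartheta$ be the angle between $\vec p_a$ and $\vec p_3$ in the partonic frame, and define
\begin{equation}
\rho=1-\beta^2=\frac{4m^2}{M^2},\qquad \eta=\beta\cos\vartheta,\qquad u=1-\eta^2,\qquad \cK=\frac{K}{\sqrt u},\qquad\cE=\frac{E}{\sqrt u}.
\end{equation}
Then $m_T=M\sqrt u/2$ and $\kappa^2=1-\rho/u$. If $\Obs=\Obs(M)$, the $\Omega$ terms vanish and $\partial_j$ acts as $(q/M)\,d/dM$. We need only
\begin{equation}\label{eq:twobody}
\begin{aligned}
&4MK/m_T=8\cK, && q\cdot v_{34}=q\cdot v_{43}=2M\big[(1+\beta^2)\cK-\cE\big],\\
&M\lambda_{a3}=4(1+\eta)\cE,\qquad && q\cdot v_{3a}=M\big[4\cK-(4+2\eta)\cE\big].
\end{aligned}
\end{equation}
The final--final entry follows from $q\cdot v_{34}=(2p_3\cdot p_4-m^2)U-m^2p_4\cdot N(p_3)$. The dipole $(b,4)$ gives the same result as $(a,3)$, and the dipoles $(a,4)$ and $(b,3)$ follow from $\eta\to-\eta$.

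The angular integrals reduce to the moments
\begin{equation}
k_n=\frac1\pi\int_{-\beta}^\beta d\eta\,u^n\,\cK,\qquad e_n=\frac1\pi\int_{-\beta}^\beta d\eta\,u^n\,\cE .
\end{equation}
For $n=0,1$ we use the integral representations behind Eqs.~\eqref{eq:U} and \eqref{eq:N}. If $\chi$ is the angle between $\vec k$ and $\vec p_3$, then $2\cK$ and $2\cE$ are the integrals of $(1-\beta\cos\chi)^{-1}$ and $\rho(1-\beta\cos\chi)^{-2}$ over the direction of $\vec k$, with measure $d\theta_k\,d\phi/2\pi$. The addition theorem for the Legendre polynomials gives, for $h=0,2$,
\begin{equation}
\int_{-1}^1d\cos\vartheta\,P_h(\cos\vartheta)\,\{\cK,\cE\}=\frac\pi2P_h(0)^2\int_{-1}^1dz\,P_h(z)\Big\{\frac{1}{1-\beta z},\frac{\rho}{(1-\beta z)^2}\Big\}.
\end{equation}
For $n=-1,-2$ we change variable to $\kappa$, with $u^{-3/2}|d\eta|=\kappa\,d\kappa/\sqrt{\rho(\beta^2-\kappa^2)}$. Termwise integration of the series for $K$ gives
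\begin{equation}
\frac2\pi\int_0^\beta\frac{\kappa\,d\kappa}{\sqrt{\beta^2-\kappa^2}}\,\{1,\kappa^2\}\,K=\int_0^\beta dz\,\Big\{1,\frac{\beta^2+z^2}{2}\Big\}(1-z^2)^{-1/2}.
\end{equation}
The same formula holds for $E$ with the exponent $+1/2$. In terms of $L=\ln\frac{1+\beta}{1-\beta}$ and $A=\arcsin(\beta)/\sqrt\rho$ we find
\begin{equation}\label{eq:moments}
\begin{aligned}
k_1&=\frac{(2+\rho)L+2\beta}{8}, & k_0&=\frac L2, & k_{-1}&=A, & k_{-2}&=\frac{(1+2\rho)A+\beta}{4\rho},\\
e_1&=\frac{\rho L+2\beta}{4}, & e_0&=\beta, & e_{-1}&=\frac{A+\beta}{2}, & e_{-2}&=\frac{(3+4\rho)A+(3+6\rho)\beta}{16\rho}.
\end{aligned}
\end{equation}

\subsection{Analytical validation}

\paragraph{Final-state radiation.}
For $q\bar q\to\gamma^*\to l^+l^-$ the Born distribution is proportional to $2+\rho-u$. The averages of $\cK$ and $\cE$ over it are
\begin{equation}\label{eq:avg}
\overline\cK=\frac{3\pi}{32}\Big[\frac{3L}{\beta}-\frac{2}{3-\beta^2}\Big],\qquad
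\overline\cE=\frac{3\pi}{16(3-\beta^2)}\Big[10-4\beta^2-\frac{\rho L}{\beta}\Big].
\end{equation}
The initial--final terms are odd in $\eta$ and integrate to zero. With $B_{34}=-B$ and $C_3=C_4=1$, Eq.~\eqref{eq:main} becomes
\begin{equation}\label{eq:C}
\sigma_1=\frac{\alpha}{2\pi}\int dM^2\,\frac{d\sigma_{LO}}{dM^2}\,\mathcal C(M),\qquad
\mathcal C=c_F\,\Obs+4\big[(1+\beta^2)\overline\cK-\overline\cE\,\big]M\frac{d\Obs}{dM},
\end{equation}
where
\begin{equation}\label{eq:cF}
c_F=4\big[(5+\beta^2)\overline\cK-\overline\cE\,\big]=\frac{3\pi}{8(3-\beta^2)}\Big[(47-8\beta^2-3\beta^4)\frac L\beta-6(5-\beta^2)\Big].
\end{equation}
For $\Obs=1$ this is exactly the coefficient obtained in Refs.~\cite{BGT,B} from the full matrix element.

\paragraph{Initial--final interference.}
The production of a stable $W$ boson tests the terms that drop out above. Here $\kappa=0$, $M\lambda_{aW}=2\pi$ and $B_{aW}+B_{bW}=-B$. With the luminosity $\mathcal L(\tau)=\int\frac{dx}{x}f_a(x)f_b(\tau/x)$ at $\tau=M^2/S$, Eq.~\eqref{eq:main} gives
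\begin{equation}\label{eq:W}
\sigma_1=-\alpha\,\sigma_{LO}\Big(\frac12-\frac{\tau\mathcal L'}{\mathcal L}\Big).
\end{equation}
For comparison, take the exact $q\bar q'\to W\gamma$ matrix element~\cite{MSS} and symmetrise it in $p_a\leftrightarrow p_b$. It equals a neutral-boson term, which has no linear correction, plus $-16\pi\alpha Bs/(s-M^2)^2$, up to relative $O((1-z)^2)$, where $z=M^2/s$. The second term contributes
\begin{equation}
-\frac{\alpha}{\pi}\,\sigma_{LO}\int\frac{dz}{1-z}\,\frac{\mathcal L(\tau/z)}{\mathcal L(\tau)}\sqrt{1-\frac{4r^2}{\omega^2}},\qquad \omega=\frac{1-z}{\sqrt z}>2r .
\end{equation}
In the variable $\omega$, the factors multiplying the square root become $d\omega\,[1/\omega-1/2+\tau\mathcal L'/\mathcal L+O(\omega)]$. Since $\int_{2r}^{\omega_0}d\omega\sqrt{1-4r^2/\omega^2}=\omega_0-\pi r+O(r^2)$, we recover Eq.~\eqref{eq:W}.

\subsection{Heavy-quark pair production}

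Let $B_Q$ and $B_A$ be the Born expectation values of $(\T_3+\T_4)^2$ and $(\T_a-\T_b)\cdot(\T_3-\T_4)$. Then $B_{34}=B_Q/2-C_FB$, and the four initial--final correlators add up to $-B_Q$. To pass to the partonic cross section we integrate the terms $-xf'/f$ by parts, which turns them into the operator $\partial_s\,s$. For $\Obs=1$, Eqs.~\eqref{eq:main} and \eqref{eq:twobody} give
\begin{equation}\label{eq:QQ}
\begin{aligned}
\hat\sigma_1(s)=\frac{\as}{2\pi}\bigg\{&\int_{-\beta}^\beta\frac{d\eta}{32\pi s}\Big[4C_FB\big((5+\beta^2)\cK-\cE\big)+2\rho B_Q\cK\Big]\\
&-4\,(2+\partial_s\,s)\int_{-\beta}^\beta\frac{d\eta}{32\pi s}\,(B_Q-\eta B_A)\,\cE\bigg\},
\end{aligned}
\end{equation}
where now $\rho=4m^2/s$. The derivatives follow from
\begin{equation}
s\partial_s\rho=-\rho,\qquad s\partial_s\beta=\frac{\rho}{2\beta},\qquad s\partial_sL=\frac1\beta,\qquad s\partial_sA=\frac A2+\frac1{2\beta}.
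\end{equation}

\begin{itemize}
\item \emph{The $q\bar q$ channel.} The pair is a colour octet, so $B_Q=C_AB$. The ratio $B_A/B$ is constant and its contribution is odd in $\eta$. Using Eq.~\eqref{eq:avg} and $\hat\sigma_{LO}\propto\beta(3-\beta^2)/s$, we get
\begin{equation}\label{eq:qq}
\begin{gathered}
\hat\sigma_1^{q\bar q}=\frac{\as}{2\pi}\,\hat\sigma_{LO}^{q\bar q}\,\big[C_F\,c_F+C_A\,c_A\big],\\
c_A=\frac{3\pi}{16(3-\beta^2)}\Big[(1-\beta^2)(13-3\beta^2)\frac L\beta-\frac{16}{\beta^2}-42+10\beta^2\Big].
\end{gathered}
\end{equation}
Near threshold $c_F\to8\pi$ while $c_A\simeq-\pi/\beta^2$. The non-abelian term dominates there and has the opposite sign. The resulting $1/\beta$ singularity is integrable in $s$.

\item \emph{The $gg$ channel.} The amplitude is the abelian one times $\frac{1+\eta}{2}t^at^b+\frac{1-\eta}{2}t^bt^a$. Let $d_A=N_c^2-1$. In units of $d_A/(8N_c)$, the singlet, symmetric octet and antisymmetric octet parts of this tensor have squared norms $2$, $N_c^2-4$ and $N_c^2\eta^2$. The operator in $B_A$ has diagonal elements $\mp N_c^2d_A/4$ on $t^at^b$ and $t^bt^a$ and no off-diagonal element, which gives $-2N_c^3\eta$ in the same units. Therefore
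\begin{equation}
\begin{pmatrix}B\\ B_Q\\ B_Q-\eta B_A\end{pmatrix}
=\frac{g^4}{N_cd_A}\Big(-\frac12+\frac{1+\rho}{u}-\frac{\rho^2}{u^2}\Big)
\begin{pmatrix}2d_A-N_c^2u\\ N_c(2N_c^2-4-N_c^2u)\\ N_c(4d_A-3N_c^2u)\end{pmatrix}.
\end{equation}
Define $X_n=-\frac12k_n+(1+\rho)k_{n-1}-\rho^2k_{n-2}$, and define $Y_n$ in the same way from the $e_n$. With the moments of Eq.~\eqref{eq:moments},
\begin{equation}\label{eq:gg}
\begin{aligned}
\hat\sigma_1^{gg}=\frac{\pi\as^3}{4N_cd_As}\Big\{&4C_F\big[(5+\beta^2)(2d_AX_0-N_c^2X_1)-2d_AY_0+N_c^2Y_1\big]\\
&+2N_c\,\rho\,\big[(2N_c^2-4)X_0-N_c^2X_1\big]\\
&-4N_c\,(2+s\partial_s)\big[4d_AY_0-3N_c^2Y_1\big]\Big\}.
\end{aligned}
\end{equation}

\item \emph{The $qg$ and $\bar qg$ channels.} Here $\hat\sigma_1=0$, as shown after Eq.~\eqref{eq:scaleless}.
\end{itemize}

\section{Final-state radiation at next-to-leading power: beyond NLO}
\label{sec:mixed}

We now consider the production of a virtual photon of momentum $Q$ at $O(\as^n)$, followed by its decay into massive leptons with the $O(\alpha)$ correction included. This factorisable contribution is gauge invariant. We take a smooth observable $\Obs(M)$ supported away from $M=2m$. For such an observable the initial--final interference is odd under the exchange of the leptons and vanishes at every order in $\as$.

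Let $\vec t=\vec Q_T/Q$. We work in the rest frame of $Q$ reached by a light-front boost, as in Eq.~\eqref{eq:boost}. Let $W(\vec t,Q)$ be the symmetric part of the $3\times3$ spin density matrix of the virtual photon, normalised so that its trace is $d\sigma/dQ^2d^2t$ with the lowest-order decay.

We use the following property of QCD at leading twist, valid up to logarithms of $t$. The trace of $W$ has only quadratic power corrections. Relative to the trace, the transverse--longitudinal entries are $O(t)$, while the longitudinal and the traceless transverse entries are $O(t^2)$. For the Fourier transform in $\vec t$ this means that, at large $b$,
\begin{equation}\label{eq:input}
\widetilde W(\vec b,Q)=\frac{\mathbf 1_T}{2}\,\cW(\ell,Q)+\frac ib\,(\hat b\otimes\hat z+\hat z\otimes\hat b)\,\cW_\Delta(\ell,Q)+O(b^{-2}\ln^pb),
\end{equation}
and that the expansion may be differentiated. Here $\ell=\ln(b^2/b_0^2)$ and $b_0=2e^{-\gamma_E}$. At each order $\cW$ and $\cW_\Delta$ are polynomials in $\ell$, and $p$ is finite. The function $\cW$ is the usual impact-parameter cross section~\cite{BCDG}. At $O(\as)$, Eq.~\eqref{eq:input} follows from the explicit structure functions~\cite{BV,COR}. At higher orders it is the power counting of transverse-momentum factorisation~\cite{EMST}, which we take as an input. Our frame differs from the Collins--Soper frame by a rotation of $O(t)$, which preserves the form of Eq.~\eqref{eq:input}.

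Write the momentum of the real photon in this frame as $k=Mw(1,\vec e\,)$, with $e_z=c$. The exact kinematics of the lepton pair is
\begin{equation}
M=Q\big(\sqrt{1+w^2}-w\big),\qquad \frac{\vec q_T}{M}=\xi\,\vec t-w\,\vec e_T,\qquad \xi=\sqrt{1+w^2}-wc .
\end{equation}
After integration over the lepton angles, rotational invariance and parity reduce the decay tensor to $d_0\mathbf 1+d_2\,\vec e\otimes\vec e$. The functions $d_{0,2}(w,Q)$ are smooth because the leptons are massive. The Fourier transform of the distribution in $\vec q_T/M$ is therefore
\begin{equation}\label{eq:FT}
\tilde\sigma(b)=\int dQ^2\int\frac{dw}{w}\,d^2\vec e\;e^{-iw\,\vec b\cdot\vec e_T}\;\Obs(M)\,\Big[d_0\,{\rm tr}\,\widetilde W(\xi\vec b,Q)+d_2\;\vec e\cdot\widetilde W(\xi\vec b,Q)\,\vec e\,\Big].
\end{equation}
It is understood that the virtual correction turns $1/w$ into a plus distribution and adds a term proportional to $\delta(w)\,{\rm tr}\,\widetilde W$.

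We insert Eq.~\eqref{eq:input} into Eq.~\eqref{eq:FT}. The remainder contributes $O(b^{-2}\ln^{p+1}b)$, as one sees by splitting the integral at $w=1/b$ and using the plus prescription below that point. For the two explicit terms, the coefficient of each power of $\ell$ is a three-dimensional Fourier transform in $w\vec e$, evaluated at $(\vec b,0)$. The transformed function has compact support and is smooth away from the origin. The term of order $w^h$ in the expansion of $\Obs(M)[\dots]$ thus contributes $b^{-h}$, with a logarithm if $h=0$. Terms odd in $c$ do not contribute, because $\vec b$ is transverse. There are three possible sources of $1/b$:
\begin{itemize}
\item The $\cW_\Delta$ term at $h=0$. It is proportional to $(\hat b\cdot\vec e\,)\,c$ and drops out.
\item The shift in $\cW(\ell+2\ln\xi)$ at $h=1$. Since $\ln\xi=-wc+O(w^2)$, and the factor multiplying it is even in $c$, it drops out as well.
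\item The $h=1$ term of $\Obs(M)[d_0+d_2(1-c^2)/2]$, multiplied by $\cW(\ell,Q)$.
\end{itemize}
In the last contribution the factor multiplying $\cW$ does not depend on $\as$. It is therefore fixed by the lowest order, Eq.~\eqref{eq:C}. The cross section below the cut is $r\int_0^\infty db\,J_1(br)\,\tilde\sigma(b)$, which maps $1/b$ to $r$, so that
\begin{equation}
\tilde\sigma(b)=(\text{polynomial in }\ell)-\frac{\alpha}{2\pi b}\int dQ^2\,\mathcal C(Q)\,\cW(\ell,Q)+O(b^{-2}\ln^{p'}b).
\end{equation}
The polynomial gives pure powers of $\ln r$. The remainder gives $O(r^2\ln^{p'+1}r)$, since $|J_1(x)|\le\min(x,1)$. The middle term is generated by
\begin{equation}
\int_0^\infty\frac{db}{b}\,J_1(br)\,e^{\epsilon\ell}=\Big(\frac{e^{\gamma_E}}{r}\Big)^{2\epsilon}\frac{\Gamma(\frac12+\epsilon)}{2\,\Gamma(\frac32-\epsilon)}
=\frac{e^{\epsilon\Lambda}}{1-2\epsilon}\big[1+O(\epsilon^3)\big],\qquad\Lambda=-2\ln(4r).
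\end{equation}
The cross sections above and below the cut add up to a constant. At every order in $\as$, the linear term above the cut is hence
\begin{equation}\label{eq:allorders}
\sigma_{\rm lin}(r)=\frac{\alpha}{2\pi}\,r\int dQ^2\,\mathcal C(Q)\;\cW(\partial_\epsilon,Q)\,\Big(\frac{e^{\gamma_E}}{r}\Big)^{2\epsilon}\frac{\Gamma(\frac12+\epsilon)}{2\,\Gamma(\frac32-\epsilon)}\bigg|_{\epsilon=0}.
\end{equation}

The $O(\as)$ term of $\cW$ is~\cite{BCDG}
\begin{equation}
\frac{\as}{\pi}\Big[-\frac{C_F}{2}\,\ell^2+\Big(\frac32C_F-\mathbb P\Big)\ell+\mathcal H^{(1)}\Big]\otimes\frac{d\sigma_{LO}}{dQ^2}.
\end{equation}
Here $\mathcal H^{(1)}$ is the NLO hard-collinear coefficient of $q_T$ subtraction. The operator $\mathbb P$ is the sum of the splitting kernels for the two beams, each normalised by $df/d\ln\mu^2=(\as/\pi)P\otimes f$. The linear term of the mixed correction is then
\begin{equation}\label{eq:nnlo}
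\begin{aligned}
\sigma_{\rm lin}^{(\alpha\as)}(r)=\frac{\alpha}{2\pi}\frac{\as}{\pi}\,r\int dQ^2\,\mathcal C(Q)\Big[&-\frac{C_F}{2}\big(\Lambda^2+4\Lambda+8\big)\\
&+\Big(\frac32C_F-\mathbb P\Big)(\Lambda+2)+\mathcal H^{(1)}\Big]\otimes\frac{d\sigma_{LO}}{dQ^2}.
\end{aligned}
\end{equation}
This determines the coefficients of $r\ln^2r$, $r\ln r$ and $r$. It also shows that the $qg$ channel, which has no odd powers at NLO, acquires an $r\ln r$ term at $O(\alpha\as)$.

\section{Conclusions}

We have shown that at NLO the odd powers of the $q_T$ subtraction cut-off are determined by the soft expansion alone. This allowed us to compute the linear term for general processes with massive emitters and for differential observables, in terms of Born-level quantities. The formula reproduces the known inclusive Drell--Yan coefficient and agrees with a direct calculation for $W$ production. It gives closed expressions for heavy-quark pair production. For final-state radiation in the Drell--Yan process we have also obtained the linear term at $O(\alpha\as)$ and, given Eq.~\eqref{eq:input}, at all orders in $\as$.

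Our expansions hold at fixed masses and widths, and all our checks are analytical. We have not treated cuts that violate (A2), the remaining mixed QCD--electroweak contributions, or the NNLO QCD corrections to heavy-quark production. The last of these would require the one-loop and double-emission terms at next-to-soft accuracy.

\end{document}
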